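\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\sF{\mathscr F}\def\Bp{\mathscr B_{\rm pol}}
\def\d{\mathrm d}\def\nn{\nabla}\def\<{\langle}\def\>{\rangle}
\def\1{\mathbf 1}\def\ii{\mathrm i}
\allowdisplaybreaks

\title{\bf Gradient type formulas for BSDEs\\ with non-integrable Bismut weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how singular the Bismut weights of a forward SDE may be if they are to yield a gradient type formula for the associated BSDEs with Lipschitz drivers. For Lipschitz terminal functions there is no restriction. For measurable terminal functions it suffices that the weights over intervals of length $h$ have size $h^{-o(1/h)}$, whereas the theorem of Fan, R\"ockner and Zhang requires $O(h^{-\beta})$ with $\beta<1$. This condition is sharp: at the rate $h^{-O(1/h)}$ we construct a system with a H\"older terminal function whose value function is nowhere differentiable. The results apply to stochastic Hamiltonian systems, Gruschin type processes of every order, and kinetic McKean--Vlasov equations.
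\end{abstract}

\section{Introduction}

Fix $T>0$ and let $W$ be an $m$-dimensional Brownian motion with augmented filtration $(\sF_t)$. For $(t,x)\in[0,T]\times\R^d$ we study the decoupled forward-backward SDE (FBSDE)
\begin{align}
X_s^{t,x}&=x+\int_t^sb(r,X_r^{t,x})\d r+\int_t^s\sigma(r,X_r^{t,x})\d W_r,\label{F}\\
Y_s^{t,x}&=g(X_T^{t,x})+\int_s^Tf(r,\Theta_r^{t,x})\d r-\int_s^TZ_r^{t,x}\d W_r,\qquad s\in[t,T].\label{B}
\end{align}
Here $\Theta=(X,Y,Z)$, the process $Y$ is $\R^l$-valued, and the coefficients are Borel. By the work of Pardoux and Peng \cite{PP}, $u(t,x):=Y_t^{t,x}$ is the probabilistic solution of a semilinear parabolic system. Suppose that the forward semigroup $P_{t,r}\psi(x)=\E\psi(X_r^{t,x})$ has a Bismut formula
\begin{equation}\label{Bis}
\nn_vP_{t,r}\psi(x)=\E\big[\psi(X_r^{t,x})\<M_r^t(x),v\>\big].
\end{equation}
Formal differentiation then suggests
\begin{equation}\label{goal}
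\nn_vu(t,x)=\E\big[g(X_T^{t,x})\<M_T^t(x),v\>\big]+\int_t^T\E\big[f(r,\Theta_r^{t,x})\<M_r^t(x),v\>\big]\d r .
\end{equation}

For non-degenerate $\sigma$, where $M_r^t$ has size $(r-t)^{-1/2}$, this formula is due to Ma and Zhang \cite{MZ} and to Fuhrman and Tessitore \cite{FT}. There are versions for quadratic drivers \cite{M15,ABM}, for equations with jumps \cite{RZ}, and for particular degenerate equations \cite{Z05,AM}. Fan, R\"ockner and Zhang \cite{FRZ} took \eqref{Bis} itself as the hypothesis and proved a conditional form of \eqref{goal}. Their main theorem requires the $L^2$ norm of the weight to be integrable in $r$ when $g$ is Lipschitz, and to be $O((r-t)^{-\beta})$ with $\beta<1$ when $g$ is measurable. Hypoelliptic diffusions typically violate both conditions. For a stochastic Hamiltonian system the weight has size $(r-t)^{-3/2}$, and \cite{FRZ} leaves \eqref{goal} and the corresponding gradient estimate unproved in this case.

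Two earlier works obtain regularity of $u$ beyond the integrable range. Crisan and Delarue \cite{CD} proved sharp power bounds on the derivatives of $u$, also for measurable $g$, when the driver is smooth and the forward equation is given by smooth vector fields satisfying the UFG condition. Masiero \cite{M16} allowed a non-integrable singularity for Ornstein--Uhlenbeck processes and Lipschitz data, and obtained differentiability in the directions of the noise.

The purpose of this paper is to settle the question in the general framework of \cite{FRZ}. Let $\kappa(h)$ be the size of the weights over intervals of length at least $h$, as defined in \eqref{kappa}, and put
\begin{equation}\label{lambda}
\lambda:=\limsup_{h\downarrow0}\frac{h\log\kappa(h)}{\log(1/h)}\in[0,\infty].
\end{equation}
Thus $\lambda=0$ for every power singularity, and even for $\kappa(h)=e^{C/h}$. We prove the following (Theorems \ref{main} and \ref{sharp}).

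\begin{itemize}
\item If $g$ is Lipschitz, then $u(t,\cdot)\in C^1$, and \eqref{goal} and its conditional form hold with no condition on $\kappa$.
\item If $g$ is measurable, the same is true whenever $T-t>4\lambda$, hence for all $t<T$ if $\lambda=0$. If $\kappa(h)=O(h^{-\beta})$, then $\nn u(t,\cdot)=O((T-t)^{-\beta})$, for every $\beta>0$.
\item The condition $\lambda=0$ cannot be weakened to $\lambda\le\epsilon$ for any $\epsilon>0$. Moreover, a waiting time of order $\lambda$ is necessary, even for H\"older continuous $g$.
\end{itemize}
We do not claim that the constant $4$ is the best one.

For Lipschitz $g$ we split the time integral near its lower end and use an $L^2$ bound on the increments of $Z$, an idea found in \cite{M16}. The main new step is the estimate for measurable $g$. We decompose $u$ into a Lipschitz part and a small part at all time scales at once, in the spirit of nonlinear interpolation \cite{Ta}, and compare consecutive scales.

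The critical rate has a precedent in linear semigroup theory. Renardy \cite{Re} showed that differentiability in time of a $C_0$-semigroup can be destroyed by a bounded perturbation, and the scale $h^{-1}\log(1/h)$ appears in the conditions that prevent this; see \cite{DHW} and the survey \cite{Ba}. Our counterexample is a counterpart of this phenomenon for the spatial regularity of a finite-dimensional diffusion.

Section 2 contains the main results, the proof of the formula, and examples. The counterexample is constructed in Section 3. Section 4 treats McKean--Vlasov equations, and two auxiliary lemmas are proved in Section 5.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $\sF_r^t$ for the completed $\sigma$-field generated by the increments of $W$ on $[t,r]$. The class $\Bp$ consists of the Borel functions of polynomial growth, and $C_b^1$ of the bounded $C^1$ functions with bounded gradient. A function $\phi$ is \emph{polynomially Lipschitz} if $|\phi(x)-\phi(y)|\le C(1+|x|+|y|)^q|x-y|$ for some $C,q$. We abbreviate $u(t,\cdot)$ to $u_t$. The constants $C$ and $q$ may change from line to line.

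\section{Gradient type formulas for FBSDEs}

We begin with the forward process. We then state the main results, prove the formula, and give examples.

\subsection{The case of Markov processes}

Fix $k\ge0$. Our assumptions on the forward equation are as follows.

\begin{enumerate}
\item[(H1)] Equation \eqref{F} has a jointly measurable family of strong solutions such that $X_r^{t,\cdot}$ is $\mathscr B(\R^d)\otimes\sF_r^t$-measurable and $X_r^{t,x}=X_r^{s,y}|_{y=X_s^{t,x}}$ a.s.\ for $t\le s\le r$. For each $p\ge1$, uniformly in $t\le r$,
\[
\|X_r^{t,x}\|_p\le C_p(1+|x|)^k,\qquad \|X_r^{t,x}-X_r^{t,y}\|_p\le C_p(1+|x|+|y|)^k|x-y|.
\]
The limit $\nn_vX_r^{t,x}=\lim_{\epsilon\downarrow0}\epsilon^{-1}(X_r^{t,x+\epsilon v}-X_r^{t,x})$ exists in probability.
\item[(H2)] For all $t<r$ there is a $\mathscr B(\R^d)\otimes\sF_r^t$-measurable, $\R^d$-valued $M_r^t$ such that $P_{t,r}\psi\in C^1$ and \eqref{Bis} holds for all $\psi\in C_b^1$, and
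\[
K(t,r):=\sup_x\,(1+|x|)^{-k}\|M_r^t(x)\|_2<\infty .
\]
\end{enumerate}
The function in \eqref{lambda} is the non-increasing function
\begin{equation}\label{kappa}
\kappa(h):=1\vee\sup_{r-t\ge h}K(t,r)\in[1,\infty].
\end{equation}
No continuity of the weights is needed to extend \eqref{Bis} to measurable functions.

\begin{prp}\label{lin}
Assume (H1) and (H2), and let $t<r$. For every $\phi\in\Bp$, the function $P_{t,r}\phi$ is $C^1$ and satisfies \eqref{Bis}. In particular,
\begin{equation}\label{grad}
|\nn P_{t,r}\phi(x)|\le K(t,r)(1+|x|)^k\big(P_{t,r}|\phi|^2(x)\big)^{1/2}.
\end{equation}
Moreover, if $t<s<r$ and $\phi$ is any Borel function with $\phi(X_r^{t,x})\in L^2$, then
\begin{equation}\label{cons}
\E\big[\phi(X_r^{t,x})M_r^t(x)\big]=\E\big[\phi(X_r^{t,x})M_s^t(x)\big].
\end{equation}
\end{prp}

\begin{proof}
First let $\phi\in\Bp$ be continuous. Choose $\psi_n\in C_b^1$ with a common polynomial bound such that $\psi_n\to\phi$ locally uniformly. By (H1), $P_{t,r}|\psi_n-\phi|^2\to0$ locally uniformly. By (H2), $\nn P_{t,r}\psi_n$ then converges locally uniformly to $\E[\phi(X_r^{t,\cdot})M_r^t]$. This proves the first assertion for continuous $\phi$.

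Applied to bounded continuous $\phi$, \eqref{grad} shows that the law of $X_r^{t,x}$ is locally Lipschitz in $x$ for the total variation norm. So $P_{t,r}\phi$ is continuous for bounded Borel $\phi$, and by truncation for all $\phi\in\Bp$.

Now let $\phi\in\Bp$ and $t<s<r$. As $P_{s,r}\phi$ is continuous and belongs to $\Bp$, the function $P_{t,r}\phi=P_{t,s}P_{s,r}\phi$ is $C^1$, and
\[
\nn P_{t,r}\phi(x)=\E\big[P_{s,r}\phi(X_s^{t,x})M_s^t(x)\big]=\E\big[\phi(X_r^{t,x})M_s^t(x)\big].
\]
Comparison with (H2) gives \eqref{cons} for $\phi\in C_b^1$, and by density for all $\phi$ with $\phi(X_r^{t,x})\in L^2$. The last display then becomes \eqref{Bis}.
\end{proof}

\subsection{Main results for FBSDEs}

Put $\Delta(x,x')=(1+|x|+|x'|)^k|x-x'|$. We assume the following about the driver.
\begin{enumerate}
\item[(A)] There is a constant $L$ such that $\int_0^T|f(r,0,0,0)|^2\d r\le L$ and
\[
|f(r,x,y,z)-f(r,x',y',z')|\le L\big(\Delta(x,x')+|y-y'|+|z-z'|\big).
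\]
\end{enumerate}
As in \cite{FRZ}, we write $M_r^{t,s}(x,v)=\<M_r^s(X_s^{t,x}),\nn_vX_s^{t,x}\>$.

\begin{thm}\label{main}
Assume (H1), (H2) and (A). Let $0\le s<T$, and suppose that one of the following holds:
\begin{enumerate}
\item[(1)] $g$ is polynomially Lipschitz;
\item[(2)] $g\in\Bp$ and $T-s>4\lambda$.
\end{enumerate}
Then $u_s\in C^1$. For all $t\le s$ and $x,v\in\R^d$, the derivative $\nn_vY_s^{t,x}$ exists in $L^p(\P)$ for every $p<\infty$, and
\begin{equation}\label{formula}
\nn_vY_s^{t,x}=\E\big[g(X_T^{t,x})M_T^{t,s}(x,v)\,\big|\,\sF_s^t\big]
+\int_s^T\E\big[f(r,\Theta_r^{t,x})M_r^{t,s}(x,v)\,\big|\,\sF_s^t\big]\d r .
\end{equation}
The integrand belongs to $L^p(\P;L^2(s,T))$ for every $p<\infty$, so the integral converges absolutely. In case (1) we have $|\nn u_s(x)|\le C(1+|x|)^q$. In case (2),
\begin{equation}\label{est}
|\nn u_s(x)|\le C(1+|x|)^q\,\Gamma(T-s),\qquad
\Gamma(\tau):=\sum_{n\ge2}\Big(\frac cn\Big)^{\frac n2-1}\kappa\Big(\frac{\tau}{2n}\Big).
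\end{equation}
The constants $C,c,q$ depend only on $T$, on the constants in (H1) and (A), and on the constants in the assumed bounds on $g$.
\end{thm}

For $s=t$, \eqref{formula} is \eqref{goal}. The series $\Gamma(\tau)$ converges for $\tau>4\lambda$, because the logarithm of its $n$-th term is at most $(2\lambda/\tau-\frac12+o(1))\,n\log n$. If $\kappa(h)\le Ch^{-\beta}$, then $\Gamma(\tau)\le C'\tau^{-\beta}$, so $u$ inherits the rate of the linear semigroup.

\begin{rem}
The hypotheses of the main theorem of \cite{FRZ} give (H1), (H2) and (A). Here we take the weights jointly measurable, in place of the identity for conditional expectations assumed there. The two parts of that theorem fall under (1) and under (2) with $\lambda=0$, respectively. When $f(r,\Theta_r)M_r^{t,s}$ is $\d r\otimes\d\P$-integrable, as in \cite{FRZ}, Fubini's theorem moves the time integral in \eqref{formula} inside the conditional expectation and gives the formula stated there.

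Besides the integrability of the weights in time, we dispense with their continuity in $x$ and $r$, with the approximation of $(b,\sigma)$ by regular coefficients, with all conditions on $\sigma$, and with the restriction $p<2$.
\end{rem}

Theorem \ref{main} also gives a representation of the control process.

\begin{cor}\label{corZ}
In the setting of Theorem \ref{main}, suppose that $b$ and $\sigma$ have polynomial growth, uniformly in time. Then $Z_r^{t,x}=(\nn u\,\sigma)(r,X_r^{t,x})$, $\d r\otimes\d\P$-a.e.\ on $[t,s]\times\Omega$, where $\nn u$ is given by \eqref{goal}.
\end{cor}

The next theorem shows that condition (2) is optimal up to the value of the constant.

\begin{thm}\label{sharp}
For each $\gamma\in(0,1)$ there is a constant $C_\gamma$ with the following property. For every $T>0$ there is a system \eqref{F}--\eqref{B}, with $d=m=4$ and $l=1$, such that:
\begin{enumerate}
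\item[(i)] $b$ and $\sigma$ are smooth in $x$, (H1) and (H2) hold, and $\lambda\le C_\gamma T$;
\item[(ii)] $f$ is bounded, Lipschitz in $(x,y)$ and independent of $z$, and $g$ is bounded and $\gamma$-H\"older continuous;
\item[(iii)] $u(0,\cdot)$ is differentiable at no point of $\R^4$.
\end{enumerate}
\end{thm}

\subsection{Proof of the main result}

Throughout this subsection we assume (H1), (H2), (A) and $g\in\Bp$. The following Markov representation is classical for Lipschitz $b,\sigma$; see \cite[Theorem 4.1]{EPQ}. We prove it under (H1) in the Appendix.

\begin{lem}\label{markov}
The function $u$ is Borel, and $Y_r^{t,x}=u(r,X_r^{t,x})$ a.s.\ for all $t\le r$ and $x$. There is a Borel function $\zeta$ such that $Z_r^{t,x}=\zeta(r,X_r^{t,x})$, $\d r\otimes\d\P$-a.e., for all $(t,x)$.
\end{lem}

We use two forms of the standard $L^2$ estimate for BSDEs \cite[Proposition 2.1]{EPQ}. First, for a suitable $C_1=C_1(L,T)$, the function
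\[
w_r(x):=\Big(C_1\E\Big[|g(X_T^{r,x})|^2+\int_r^T|f(\rho,X_\rho^{r,x},0,0)|^2\d\rho\Big]\Big)^{1/2}
\]
dominates $u_r$. Together with (H1), this gives
\begin{equation}\label{w}
|u_r|\le w_r\le C(1+|\cdot|)^q,\qquad P_{s,r}w_r^2\le w_s^2\quad(s\le r).
\end{equation}
Second, let $\Theta,\Theta'$ solve the system on $[s,r]$, with forward processes $X=X^{s,x}$ and $X'=X^{s,x'}$ and terminal values $\eta,\eta'\in L^2(\sF_r^s)$. Then, with $c_0=c_0(L,T)$,
\begin{equation}\label{stab}
|Y_s-Y'_s|^2+\E\int_s^r|f(\rho,\Theta_\rho)-f(\rho,\Theta'_\rho)|^2\d\rho
\le c_0\,\E\Big[|\eta-\eta'|^2+\int_s^r\Delta(X_\rho,X'_\rho)^2\d\rho\Big].
\end{equation}

For $\phi\in\Bp$, solve the system on $[s,r]$ from $x$ with terminal value $\phi(X_r^{s,x})$, and set $N_{s,r}\phi(x):=\E\int_s^rf(\rho,\Theta_\rho)\d\rho$. By Lemma \ref{markov},
\begin{equation}\label{PN}
u_s=P_{s,r}u_r+N_{s,r}u_r .
\end{equation}
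By \eqref{stab} and the Cauchy--Schwarz inequality,
\begin{align}
|N_{s,r}\phi-N_{s,r}\phi'|^2&\le c_0(r-s)\,P_{s,r}|\phi-\phi'|^2,\label{N1}\\
|N_{s,r}\phi(x)-N_{s,r}\phi(x')|^2&\le c_0(r-s)\,\E\Big[|\phi(X_r)-\phi(X'_r)|^2+\int_s^r\Delta(X_\rho,X'_\rho)^2\d\rho\Big].\label{N2}
\end{align}
So over a short interval the nonlinear part is small in two different norms. The key estimate uses both.

\begin{prp}\label{key}
For all $t<T$ and $x,y\in\R^d$,
\[
|u_t(x)-u_t(y)|\le C(1+|x|+|y|)^q\,|x-y|\,\Gamma(T-t),
\]
where $\Gamma$ is defined with $c=1\vee c_0T$.
\end{prp}

\begin{proof}
Fix $t,x,y$ and put $\tau=T-t$. We may assume that $\Gamma(\tau)<\infty$. For $s\in[t,T]$ define the seminorm
\[
[\phi]_s:=\|\phi(X_s^{t,x})-\phi(X_s^{t,y})\|_2 .
\]
Measuring increments along one fixed pair of trajectories prevents the polynomial factors from accumulating.

\smallskip
\textit{Step 1: One time step.} Let $A=C(1+|x|+|y|)^q|x-y|$ with $C,q$ large enough. For $t\le s<r\le T$ and $\phi\in\Bp$ we have
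\begin{align}
[P_{s,r}\phi]_s&\le[\phi]_r,\label{a}\\
[N_{s,r}\phi]_s&\le\sqrt{c_0(r-s)}\,\big([\phi]_r+A\big),\label{b}\\
[P_{s,r}\phi]_s&\le\epsilon\,\kappa(r-s)A\qquad\text{if }|\phi|\le\epsilon w_r.\label{c}
\end{align}
Indeed, \eqref{a} is the conditional Jensen inequality. For \eqref{b}, apply \eqref{N2} at the pair $(X_s^{t,x},X_s^{t,y})$, take expectations, and use the flow property and the moment bounds in (H1). For \eqref{c}, note that \eqref{grad} and \eqref{w} give $|\nn P_{s,r}\phi|\le C\epsilon\kappa(r-s)(1+|\cdot|)^q$, and use (H1).

Fix an integer $n_0\ge4c$, and put
\[
n_j=2^jn_0,\qquad h_j=\tau/n_j,\qquad \theta_j=(c/n_j)^{1/2}.
\]
Then $\sqrt{c_0h_j}\le\theta_j\le\frac12$. We shall estimate
\[
D_j(s):=[P_{s,s+h_j}u_{s+h_j}]_s,\qquad s\in[t,T-h_j].
\]

\textit{Step 2: A decomposition at scale $h_j$.} Let $s_i=s_0+ih_j$, $0\le i\le\nu$, lie in $[t,T]$. Define backwards
\[
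\varphi_\nu=0,\qquad \varphi_i=P_{s_i,s_{i+1}}u_{s_{i+1}}+N_{s_i,s_{i+1}}\varphi_{i+1}.
\]
By \eqref{PN} and \eqref{N1},
\[
|u_{s_i}-\varphi_i|^2\le\theta_j^2P_{s_i,s_{i+1}}|u_{s_{i+1}}-\varphi_{i+1}|^2 .
\]
By \eqref{b}, $[\varphi_i]_{s_i}\le D_j(s_i)+\theta_j([\varphi_{i+1}]_{s_{i+1}}+A)$. Iterating both inequalities and using \eqref{w}, we get
\[
|u_{s_0}-\varphi_0|\le\theta_j^\nu w_{s_0},\qquad
[\varphi_0]_{s_0}\le\sum_{n=0}^{\nu-1}\theta_j^n\big(D_j(s_n)+\theta_jA\big).
\]
Given $s\in[t,T-h_{j+1}]$, take $s_0=s+h_{j+1}$ and $\nu=\lfloor(T-s_0)/h_j\rfloor$. Apply \eqref{a} to $\varphi_0$ and \eqref{c} to $u_{s_0}-\varphi_0$. This yields
\begin{equation}\label{rec}
D_{j+1}(s)\le\sum_{n=0}^{\nu-1}\theta_j^n\big(D_j(s+h_{j+1}+nh_j)+\theta_jA\big)+\kappa(h_{j+1})\theta_j^\nu A .
\end{equation}

\textit{Step 3: Induction over the scales.} Let $\Pi_j=\prod_{i<j}(1-\sqrt{\theta_i})^{-1}$, a bounded sequence. We claim that
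\begin{equation}\label{ind}
D_j(s)\le A\,\Pi_j\Big(\kappa(h_0)+\sum_{i<j}\theta_i+\sum_{i<j}\kappa(h_{i+1})\,\theta_i^{(T-s+h_j)/h_i-2}\Big).
\end{equation}
For $j=0$ this is \eqref{c}. Assume it for $j$, and insert it into \eqref{rec}. The terms that do not depend on $s$, including the new term $\theta_jA$, are multiplied by at most $(1-\theta_j)^{-1}\le(1-\sqrt{\theta_j})^{-1}$. For $i<j$ we have $h_j/h_i\le\frac12$ and $\theta_j\le\theta_i\le1$, so $\theta_j\theta_i^{-h_j/h_i}\le\sqrt{\theta_j}$. Since $h_j-h_{j+1}=h_{j+1}$, it follows that
\[
\sum_{n\ge0}\theta_j^n\,\theta_i^{(T-s-h_{j+1}-nh_j+h_j)/h_i-2}
\le\frac{\theta_i^{(T-s+h_{j+1})/h_i-2}}{1-\sqrt{\theta_j}}.
\]
Finally, $\nu\ge(T-s_0)/h_j-1=(T-s+h_{j+1})/h_j-2$. So the last term of \eqref{rec} is bounded by the new summand $i=j$. This proves \eqref{ind} for $j+1$.

At $s=t$ the exponents in \eqref{ind} are at least $n_i-2$. Hence
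\[
\sup_jD_j(t)\le CA\Big(\kappa(h_0)+\sum_{i\ge0}\Big(\frac c{n_i}\Big)^{\frac{n_i}2-1}\kappa\Big(\frac\tau{2n_i}\Big)\Big)\le CA\,\Gamma(\tau).
\]
Since $N_{t,t+h}u_{t+h}(z)=\E\int_t^{t+h}f(\rho,\Theta_\rho^{t,z})\d\rho\to0$ as $h\downarrow0$, \eqref{PN} shows that $D_j(t)\to|u_t(x)-u_t(y)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases there is $T'\in(s,T]$ such that $u_{T'}$ is polynomially Lipschitz. In case (1) take $T'=T$. In case (2) take $T'>s$ with $T-T'>4\lambda$ and use Proposition \ref{key}. By Lemma \ref{markov} there is a Borel function $F$ with $f(r,\Theta_r^{t,x})=F(r,X_r^{t,x})$ a.e., for all $(t,x)$. Write $f_r^x=F(r,X_r^{s,x})$. By \eqref{stab} on $[s,T']$,
\begin{equation}\label{lipf}
|u_s(x)-u_s(y)|^2+\E\int_s^{T'}|f_r^x-f_r^y|^2\d r\le C(1+|x|+|y|)^{2q}|x-y|^2 .
\end{equation}
In case (2), the constants in \eqref{lipf} and in Steps 2 and 3 below may depend on $T'$ and $\kappa$.

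\smallskip
\textit{Step 1: $u_s\in C^1$.} By \eqref{lipf}, for $s<r\le T'$ the function $u_s-P_{s,r}u_r=\int_s^r\E f^{\,\cdot}_\rho\,\d\rho$ has Lipschitz constant $O(\sqrt{r-s})$ on every ball. Each $P_{s,r}u_r$ is $C^1$ by Proposition \ref{lin}. Their gradients are therefore locally uniformly Cauchy as $r\downarrow s$. Hence $u_s\in C^1$ and
\begin{equation}\label{lim}
\nn u_s=\lim_{r\downarrow s}\nn P_{s,r}u_r .
\end{equation}
The gradient bounds follow from \eqref{lipf} in case (1), and from Proposition \ref{key} in case (2).

\smallskip
\textit{Step 2: The formula for $t=s$.} For a.e.\ $\rho\in(s,T)$ we have $f_\rho^x\in L^2$, and we define
\[
G(\rho)=G(\rho,x,v):=\E\big[f_\rho^x\<M_\rho^s(x),v\>\big].
\]
By \eqref{cons}, $M_\rho^s$ may be replaced here by $M_r^s$ for any $r\in(s,\rho)$. Thus $G$ is jointly measurable, and
\begin{equation}\label{far}
\|G\|_{L^2(r,T)}\le CK(s,r)(1+|x|)^q|v|,\qquad r>s.
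\end{equation}
We have $u_r(X_r^{s,x})=\E[g(X_T^{s,x})+\int_r^Tf_\rho^x\d\rho\,|\,\sF_r]$, and $M_r^s(x)$ is $\sF_r$-measurable. So Proposition \ref{lin} gives
\begin{equation}\label{trunc}
\nn_vP_{s,r}u_r(x)=\E\big[g(X_T^{s,x})\<M_T^s(x),v\>\big]+\int_r^TG(\rho)\d\rho .
\end{equation}

It remains to control $G$ near $s$. Put $G_\epsilon(\rho)=\epsilon^{-1}\E[f_\rho^{x+\epsilon v}-f_\rho^x]$. For $s<r<r'\le T'$ we have $P_{s,r}u_r-P_{s,r'}u_{r'}=\int_r^{r'}\E f^{\,\cdot}_\rho\,\d\rho$. Hence \eqref{trunc} implies $\int_r^{r'}G_\epsilon\to\int_r^{r'}G$ as $\epsilon\downarrow0$. By \eqref{lipf}, the family $(G_\epsilon)_{\epsilon\le1}$ is bounded in $L^2(s,T')$, and we have just seen that every weak limit point equals $G$. Therefore $\|G\|_{L^2(s,T')}\le C(1+|x|)^q|v|$. With \eqref{far} this gives
\begin{equation}\label{GL2}
\|G(\cdot,x,v)\|_{L^2(s,T)}\le C(1+|x|)^q|v|.
\end{equation}
Letting $r\downarrow s$ in \eqref{trunc} and using \eqref{lim}, we obtain \eqref{formula} for $t=s$.

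\smallskip
\textit{Step 3: The formula for $t<s$.} The difference quotients of $Y_s^{t,x}=u_s(X_s^{t,x})$ converge in probability to $\nn u_s(X_s^{t,x})\nn_vX_s^{t,x}$. By (H1) they are bounded in every $L^p$, so they converge in every $L^p$. Also, $\nn_vX_s^{t,x}$ has all moments, by Fatou's lemma. Conditioning on $\sF_s^t$ shows that, for a.e.\ $r$,
\[
\E|F(r,X_r^{t,x})M_r^{t,s}(x,v)|\le K(s,r)\,\|F(r,X_r^{t,x})\|_2\,\big\|(1+|X_s^{t,x}|)^k\nn_vX_s^{t,x}\big\|_2<\infty .
\]
By the flow property and the independence of $\sF_s^t$ and $\sF_r^s$,
\[
\E\big[F(r,X_r^{t,x})M_r^{t,s}(x,v)\,\big|\,\sF_s^t\big]=G(r,X_s^{t,x},\nn_vX_s^{t,x}).
\]
The term containing $g$ is treated in the same way. So \eqref{formula} is the formula of Step 2 evaluated at $(X_s^{t,x},\nn_vX_s^{t,x})$. The integrability assertion follows from \eqref{GL2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
We omit the superscripts $t,x$, and write $\delta_hW=W_{r+h}-W_r$ and $\delta_hX=X_{r+h}-X_r$. Below, convergence in $L^1$ or $L^2$ refers to $\d r\otimes\d\P$ on compact subintervals of $(t,s)$. By \eqref{star} in the Appendix, and by the same identity with $X$ in place of $Y$,
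\[
h^{-1}\E[Y_{r+h}(\delta_hW)^*|\sF_r]\to Z_r,\qquad h^{-1}\E[\delta_hX(\delta_hW)^*|\sF_r]\to\sigma(r,X_r)\qquad\text{in }L^2.
\]
As $u(r+h,X_r)$ is $\sF_r$-measurable, we may replace $Y_{r+h}$ in the first expression by $U_r^h\delta_hX$, where $U_r^h=\int_0^1\nn u(r+h,X_r+\vartheta\,\delta_hX)\d\vartheta$.

The bounds of Theorem \ref{main} are uniform on $[0,s]$, and each $\nn u_r$ is continuous. So $U_{r-h}^h\to\nn u(r,X_r)$ in $L^2$, by uniform integrability. Translations are continuous in $L^2$, hence also $U_r^h\to\nn u(r,X_r)$. Since $h^{-1}\delta_hX(\delta_hW)^*$ is bounded in $L^2$, the first expression converges in $L^1$ to $(\nn u\,\sigma)(r,X_r)$.
\end{proof}

\subsection{Examples}

In these examples $f$ satisfies (A), and $g$ is an arbitrary element of $\Bp$.

\begin{exa}[Stochastic Hamiltonian systems]\label{ham}
On $\R^{d_1+d_2}$ consider
\[
\d X_r^{(1)}=BX_r^{(2)}\d r,\qquad \d X_r^{(2)}=\tilde b(r,X_r)\d r+\sigma(r)\d W_r .
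\]
Here $B$ has rank $d_1$, $\sigma$ is continuous and invertible, and $\tilde b(r,\cdot)$ is bounded in $C_b^1$ uniformly in $r$. Conditions (H1) and (H2) hold with the weight of Guillin and Wang \cite{GW}, which satisfies
\begin{equation}\label{hw}
\|\<M_r^t(x),v\>\|_2\le C\big(|v^{(1)}|(r-t)^{-3/2}+|v^{(2)}|(r-t)^{-1/2}\big);
\end{equation}
see \cite[Section 2.4]{FRZ}. Thus $\lambda=0$, and \eqref{formula} holds for all $t\le s<T$. Moreover,
\begin{equation}\label{aniso}
|\nn^{(1)}u_t(x)|\le\frac{C(1+|x|)^q}{(T-t)^{3/2}},\qquad|\nn^{(2)}u_t(x)|\le\frac{C(1+|x|)^q}{(T-t)^{1/2}},
\end{equation}
which are the rates of the linear equation.

Indeed, \eqref{est} gives both bounds with the exponent $3/2$. Suppose that the second holds with an exponent $a$. Let $\tau=T-t$, $r=t+\tau/2$, and let $v=(0,v^{(2)})$ be a unit vector. Then $|\nn_vX_r^{(1)}|\le C\tau$ and $|\nn_vX_r^{(2)}|\le C$. By \eqref{PN}, \eqref{hw} and \eqref{N2},
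\[
|\nn_vu_t(x)|\le C(1+|x|)^q\big(\tau^{-1/2}+\tau^{1/2}(1+\tau\cdot\tau^{-3/2}+\tau^{-a})\big).
\]
So $a$ can be replaced by $\max(\frac12,a-\frac12)$. Two such steps prove \eqref{aniso}.
\end{exa}

\begin{exa}[Gruschin type processes]
On $\R^{d_1+d_2}$ let $\d X^{(1)}=\d W^{(1)}$ and $\d X^{(2)}=\sigma(X^{(1)})\d W^{(2)}$. Suppose that $\sigma\in C^1$ and that, for some $\alpha\ge1$,
\[
\sigma\sigma^*(y)\ge C^{-1}|y|^{2\alpha}I,\qquad|\sigma(y)|+|y|\,|\nn\sigma(y)|\le C|y|^\alpha .
\]
With the weight of Wang \cite{W}, (H1) and (H2) hold and $\kappa(h)\le Ch^{-(1+\alpha)/2}$; see \cite[Section 2.4]{FRZ}. Hence \eqref{formula} holds for all $t\le s<T$ and all $x$, and
\[
|\nn u_t(x)|\le C(1+|x|)^q(T-t)^{-(1+\alpha)/2}.
\]
The formula in \cite{FRZ} requires that $g$ be Lipschitz, that $\alpha<d_1/2+1$, and that $x^{(1)}\neq0$ if $s=t$.
\end{exa}

\section{A counterexample at the critical rate}

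This section proves Theorem \ref{sharp}. Rescaling time from $[0,1]$ to $[0,T]$ multiplies $\lambda$ by $T$, so we take $T=1$. The notation introduced here is local to this section.

The idea is as follows. While $X^1$ is near a point $c_j$, the component $X^4$ receives about $n_j$ kicks. Each kick has two parts. The part driven by $X^2$ damps the frequencies of $X^4$ that are not close to multiples of a large number $\xi_j$. The part driven by $X^3$ damps the remaining high frequencies. A Lipschitz potential can undo the second part at a cost of order $n_j^{-4}$ per kick, and the frequency $\xi_j$ then survives.

\subsection{The construction}

Fix an integer $\beta\ge10$ with $\beta(1-\gamma)\ge6$, and then a large integer $n_0$. Put
\[
n_{j+1}=2^{n_j^3},\qquad \xi_j=n_j^{\beta n_j},\qquad \omega_j=\xi_j/n_j^2,\qquad c_{j+1}=n_j\qquad(j\ge0).
\]
Then $n_j\ge4\xi_{j-1}^4$, $\sum_j5/n_j\le\frac12$, and $c_j^2=o(\log n_j)$. From now on, sums, unions and infima in $j$ run over $j\ge1$. Define
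\[
E_j=\bigcup_{i=1}^{n_j-1}\Big[\frac i{n_j},\frac i{n_j}+\frac1{n_j^2}\Big],\qquad
\alpha(t)=\inf\big(\{1\}\cup\{\xi_j^{-2}:t\in E_j\}\big).
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac14,\frac14]$, and supported in $[-\frac12,\frac12]$. Let
\[
U_j=\{y:|y-c_j|\le2n_j^{-1/2}\},\qquad \mathsf d(y)=\tfrac14\wedge\inf_j|y-c_j|.
\]
Choose a smooth Lipschitz function $\varepsilon:\R\to(0,1]$ such that
\[
\varepsilon(y)=\xi_j^{-1}\ \text{ if }|y-c_j|\le n_j^{-1/2},\qquad
\varepsilon\ge\xi_j^{-1}\ \text{ on }U_j,\qquad
\varepsilon\ge\mathsf d\ \text{ outside }\bigcup_jU_j .
\]
Set
\begin{align*}
B(t,x)&=\sum_j\1_{E_j}(t)\,\chi(x_1-c_j)\Big(x_2+\frac{\sin(\omega_jx_2)+n_j^2x_3}{\omega_j}\Big),\\
V(t,x)&=\sum_j\1_{E_j}(t)\,\chi(x_1-c_j)\,\frac{\cos(n_j^2x_3)}{n_j^2}.
\end{align*}
The forward equation is
\begin{equation}\label{ex}
\begin{gathered}
\d X_t^1=\d W_t^1,\qquad \d X_t^2=\alpha(t)\d W_t^2,\qquad \d X_t^3=\alpha(t)\d W_t^3,\\
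\d X_t^4=B(t,X_t)\d t+t^{1/t}\varepsilon(X_t^1)\d W_t^4,
\end{gathered}
\end{equation}
and the backward data are
\[
f(t,x,y)=V(t,x)\big((y\wedge3)\vee(-3)\big),\qquad g(x)=\sum_j\xi_j^{-\gamma}\cos(\xi_jx_4).
\]

We have $|V|\le1$ and $|\nn V|\le C$. The lacunary series $g$ is $\gamma$-H\"older continuous, and $|g|\le1$. So (ii) holds. The function $B$ does not depend on $x_4$, and $|B|+|\nn B|\le C(1+|x|)$. Thus \eqref{ex} is solved by integration, and the solution is continuously differentiable in $x$ in every $L^p$. Condition (H1) holds with $k=1$. For $\psi\in C_b^1$, the function $P_{s,r}\psi$ is $C^1$ and its gradient has at most linear growth.

We need a lower bound on the variance of $X^2$ and $X^3$. Let $I\subset[0,1]$ be an interval of length $h$. If $n_jh\ge\frac12$, then $|E_j\cap I|\le(hn_j+2)n_j^{-2}\le5h/n_j$. So on at least half of $I$, only indices with $n_j<1/(2h)$ contribute to $\alpha$. Therefore
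\begin{equation}\label{var}
\int_I\alpha^2\d t\ge\frac h2\,h^{4\beta/h},\qquad\text{and}\qquad
\int_I\alpha^2\d t\ge\frac{\xi_{j-1}^{-4}}{4n_j}\ge n_j^{-2}\quad\text{if }h\ge\frac1{2n_j}.
\end{equation}

\subsection{The Bismut weights}

The Fisher information of a density $p$ on $\R$ is $J=\int(p')^2/p$. Integration by parts gives $|\int\psi'p|^2\le J\int\psi^2p$ for $\psi\in C_b^1$. The next lemma is a form of the Gaussian smoothing of lattices \cite{MR}. It is proved in the Appendix.

\begin{lem}\label{lattice}
Let $\xi\ge1$ and $0<\eta\le a$, with $\xi^2\eta^2\ge4\log(10\xi)$. Let $S$ take the values $y$ of a coset of $(2\pi/\xi)\mathbb Z$, with probabilities proportional to $e^{-y^2/2a^2}$. Let $S'\sim N(0,\eta^2)$ be independent of $S$. Then $S+S'$ has Fisher information at most $6a^{-2}+8$.
\end{lem}

\begin{prp}\label{upper}
Equation \eqref{ex} satisfies (H2) with $\kappa(h)\le\exp(Ch^{-1}\log(2/h))$.
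\end{prp}

\begin{proof}
Fix $s<r$, $x$ and $\psi\in C_b^1$. Put $h=r-s$, $s'=s+h/2$ and $X=X^{s,x}$. We write $\varkappa$ for any quantity of the form $\exp(Ch^{-1}\log(2/h))$.

\smallskip
\textit{Step 1: Claim: $|\partial_4P_{s,r}\psi|^2\le\varkappa\,P_{s,r}\psi^2$.} Let $I=[s',r]$. Let $O$ be the minimum of $\frac12$ and the oscillation of $X^1$ on $I$, and let $H$ be $1$ plus the $\frac13$-H\"older seminorm of $W^1$ on $[0,1]$. The variable $H$ has all moments, and $\E O^{-p}\le C_ph^{-p/2}$ by Brownian scaling. Since $\partial_4P_{s,r}\psi(x)=\E\,\partial_4\psi(X_r)$, it suffices by the Cauchy--Schwarz inequality to show that
\begin{equation}\label{fish}
\big|\E[\partial_4\psi(X_r)|W^1]\big|^2\le\varkappa\,O^{-12}H^3\;\E[\psi^2(X_r)|W^1].
\end{equation}
Fix the path $W^1$. We shall condition further, on a $\sigma$-field that determines $X_r^2$ and $X_r^3$, and bound the conditional Fisher information $J$ of $X_r^4$ by $\varkappa O^{-12}H^3$. There are three cases.

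\smallskip
(a) \emph{$X^1(I)$ is contained in no $U_j$.} Let $t_*\in I$ maximize $\mathsf d(X_t^1)$. Either the maximum is $\frac14$, or the path stays within distance $\frac14$ of a single $c_j$. In both situations $X_{t_*}^1\notin\bigcup_jU_j$, and $\varepsilon(X_{t_*}^1)\ge\mathsf d(X_{t_*}^1)\ge O/2$. As $\varepsilon$ is Lipschitz, $\varepsilon(X_t^1)\ge O/4$ for $|t-t_*|\le C^{-1}(O/H)^3$. Given $W^1,W^2,W^3$, the variable $X_r^4$ is Gaussian, with variance at least
\[
\int_It^{2/t}\varepsilon(X_t^1)^2\d t\ge\varkappa^{-1}O^5H^{-3}.
\]
So $J\le\varkappa O^{-5}H^3$.

\smallskip
(b) \emph{$X^1(I)\subset U_j$ and $n_jh<8$.} Then $\varepsilon(X^1)\ge\xi_j^{-1}\ge\varkappa^{-1}$ on $I$. The same conditioning gives $J\le\varkappa$.

\smallskip
(c) \emph{$X^1(I)\subset U_j$ and $n_jh\ge8$.} We drop the index from $n_j,\xi_j,\omega_j$. There is a component $I^0$ of $E_j$ such that $I$ contains $I^0$ and the adjacent intervals $I^-,I^+$ of length $1/(2n)$ on its left and right. The drift $B(t,X_t)$ vanishes in the interiors of $I^\pm$. Put
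\[
v^\pm=\int_{I^\pm}\alpha^2\d t,\qquad e=\alpha\Big(\frac{\1_{I^-}}{v^-}-\frac{\1_{I^+}}{v^+}\Big),\qquad
\varsigma^2=\Big(\frac1{v^-}+\frac1{v^+}\Big)^{-1}.
\]
By \eqref{var}, $\varsigma^2\ge n^{-2}/2$. The function $\Lambda(t)=\int_0^t\alpha e$ equals $1$ on $I^0$ and vanishes outside $I^-\cup I^0\cup I^+$. For $\nu=2,3$ let
\[
G^\nu=\varsigma^2\int e\,\d W^\nu\sim N(0,\varsigma^2),\qquad \tilde X^\nu=X^\nu-G^\nu\Lambda .
\]
The Gaussian process $\tilde X^\nu$ is uncorrelated with $G^\nu$, hence independent of it.

Condition on $W^4$, $\tilde X^2$, $\tilde X^3$, and on $G^2$ modulo $2\pi/\omega$. This fixes $X_r^2$ and $X_r^3$, and also $\sin(\omega X_t^2)$ for $t\in I^0$. Therefore
\[
X_r^4=\text{const}+n^{-2}G^2+n^2\xi^{-1}G^3 .
\]
Conditionally, the last two terms are as in Lemma \ref{lattice}, with $a=n^{-2}\varsigma$ and $\eta=n^2\varsigma/\xi\le a$. Moreover $\xi^2\eta^2\ge n^2/2\ge4\log(10\xi)$, because $n_0$ is large. So $J\le Cn^6$. In this case $O\le4n^{-1/2}$, and hence $J\le CO^{-12}$. This proves \eqref{fish}.

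\smallskip
\textit{Step 2: The other directions.} For $v\in\R^4$ define, on $[s,s']$,
\[
\mathsf k=\Big(\frac{2v_1}h,\ \frac{v_2\alpha}{\int_s^{s'}\alpha^2},\ \frac{v_3\alpha}{\int_s^{s'}\alpha^2},\ 0\Big).
\]
By \eqref{var}, $\|\mathsf k\|_{L^2}\le\varkappa|v|$. Let $X^\delta$ solve \eqref{ex} from $x+\delta v$, with $W$ replaced by $W-\delta\int_s^\cdot\mathsf k$. For $\nu=1,2,3$ we have $|X_t^{\delta,\nu}-X_t^\nu|\le|\delta v|$ on $[s,s']$, and $X^{\delta,\nu}_{s'}=X^\nu_{s'}$. So the derivative $R$ of $X_{s'}^{\delta,4}$ at $\delta=0$ satisfies $\|R\|_2\le C(1+|x|)|v|$.

Let $\phi=P_{s',r}\psi$. By the Cameron--Martin theorem,
\[
P_{s,r}\psi(x+\delta v)=\E\Big[\phi(X_{s'}^\delta)\exp\Big(\delta\int_s^{s'}\<\mathsf k,\d W\>-\frac{\delta^2}2\|\mathsf k\|_{L^2}^2\Big)\Big].
\]
Differentiate at $\delta=0$ and apply Step 1 on $[s',r]$:
\[
|\nn_vP_{s,r}\psi(x)|=\Big|\E\Big[\phi(X_{s'})\int_s^{s'}\<\mathsf k,\d W\>+\partial_4\phi(X_{s'})R\Big]\Big|
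\le\varkappa(1+|x|)|v|\big(P_{s,r}\psi^2(x)\big)^{1/2}.
\]
By the Riesz theorem, $\nn P_{s,r}\psi(x)=\E[\psi(X_r)\,\mathsf m(x,X_r)]$ for a function $\mathsf m$, independent of $\psi$, with $\|\mathsf m(x,X_r)\|_2\le\varkappa(1+|x|)$. As the density of one kernel with respect to another, $\mathsf m$ can be chosen jointly Borel. Take $M_r^s(x)=\mathsf m(x,X_r^{s,x})$.
\end{proof}

\subsection{Loss of differentiability}

Let $X=X^{0,x}$. Since $|V|\le1$ and $|g|\le1$, the solution of the linear BSDE with driver $Vy$ is bounded by $e<3$. The truncation in $f$ is therefore inactive, and
\begin{equation}\label{series}
u(0,x)=\E\Big[g(X_1)e^{\int_0^1V(t,X_t)\d t}\Big]=\sum_j\xi_j^{-\gamma}\,\mathrm{Re}\big(a_je^{\ii\xi_jx_4}\big).
\end{equation}
Here, after integrating out $W^4$,
\[
a_j=\E\Big[e^{-\xi_j^2Q/2}\exp\int_0^1(\ii\xi_jB+V)(t,X_t)\d t\Big],\qquad Q=\int_0^1t^{2/t}\varepsilon(X_t^1)^2\d t .
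\]
The numbers $a_j$ are bounded by $e$ and depend only on $(x_1,x_2,x_3)$.

\begin{prp}\label{lower}
For each $(x_1,x_2,x_3)$ we have $|a_j|\ge n_j^{-5n_j}$ for all large $j$.
\end{prp}

\begin{proof}
Let $j$ be large, and drop the index from $n_j,\xi_j,\omega_j$. Consider the following events, which depend only on $W^1$:
\begin{align*}
\Omega_0&=\{X_t^1<c_{j+1}-1\text{ for all }t\le1\},\\
\Omega_1&=\Omega_0\cap\{|X_t^1-c_j|\le\tfrac14\text{ for all }t\in[1/n,1]\},\\
\Omega_2&=\Omega_0\cap\{|X_t^1-c_j|\le n^{-1/2}\text{ for all }t\in[1/(\beta n),1]\}\subset\Omega_1 .
\end{align*}

\textit{Step 1: Reduction to $\Omega_1$.} As $c_{j+1}=n$, we have $\P(\Omega_0^c)\le e^{-n^2/4}$. On $\Omega_0\setminus\Omega_1$ there is a time $t_*\ge1/n$ at which $X^1$ is at distance more than $\frac14$ from every $c_i$ with $i\ge j$. Then $\varepsilon(X_{t_*}^1)\ge\xi_{j-1}^{-1}\ge1/n$. Also $t^{1/t}\ge n^{-n}$ on $[1/n,1]$. As in case (a) above, it follows that $Q\ge C^{-1}n^{-2n-5}H^{-3}$. Hence on this event
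\[
e^{-\xi^2Q/2}\le2\xi^{-2}Q^{-1}\le CH^3n^{5-18n}.
\]

On $\Omega_1$ only the $j$-th terms of $B$ and $V$ contribute, and they do so with $\chi=1$. Indeed, the terms with $i>j$ vanish on $\Omega_0$, and $E_i\subset[1/n,1]$ for $i\le j$. So on $\Omega_1$ the second exponential in $a_j$ equals
\[
\Xi=\exp\Big(n^2\int_{E_j}\Phi(X_t^2,X_t^3)\d t\Big),\qquad
\Phi(y,y')=\ii\big(\omega y+\sin(\omega y)+n^2y'\big)+\frac{\cos(n^2y')}{n^4}.
\]
Since $\Xi$ is independent of $W^1$, we obtain
\begin{equation}\label{aj}
a_j=\E\big[e^{-\xi^2Q/2}\1_{\Omega_1}\big]\,\E\,\Xi+O(n^{-10n}).
\end{equation}

\textit{Step 2: The first factor.} For $t\le1/(\beta n)$ we have $t^{1/t}\le\xi^{-1}$. So $\xi^2Q\le2$ on $\Omega_2$. With probability at least $e^{-Cnc_j^2}$, the variable $X^1_{1/(\beta n)}$ lies within $\frac12n^{-1/2}$ of $c_j$. With probability at least $e^{-Cn}$, a Brownian motion stays within $\frac12n^{-1/2}$ of its starting point for one unit of time. Since $c_j^2=o(\log n)$,
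\begin{equation}\label{first}
\E\big[e^{-\xi^2Q/2}\1_{\Omega_1}\big]\ge e^{-1}\big(e^{-Cnc_j^2}-e^{-n^2/4}\big)\ge n^{-n/2}.
\end{equation}

\textit{Step 3: The second factor.} Put $\Phi_i=\Phi(X_{i/n}^2,X_{i/n}^3)$. We have $\alpha\le\xi^{-2}$ on $E_j$, $|\nn\Phi|\le C\omega$, and $|\mathrm{Re}\,\Phi|\le n^{-4}$. Hence
\[
\E\Big|\Xi-\prod_{i=1}^{n-1}e^{\Phi_i}\Big|\le C\omega\xi^{-2}\le Cn^{-10n}.
\]
Now $e^{\Phi(y,y')}=p_1(\omega y)\,p_2(n^2y')$, where
\[
p_1(\vartheta)=e^{\ii(\vartheta+\sin\vartheta)},\qquad p_2(\vartheta)=e^{\ii\vartheta+n^{-4}\cos\vartheta}.
\]
The means of these $2\pi$-periodic functions are
\[
\bar p_1=-\frac1{2\pi}\int_0^{2\pi}\sin\vartheta\,\sin(\sin\vartheta)\d\vartheta\le-\frac{\sin1}2,\qquad
\bar p_2=\frac1{2\pi}\int_0^{2\pi}\cos\vartheta\,\sinh(n^{-4}\cos\vartheta)\d\vartheta\ge\frac1{2n^4}.
\]
So $\mu:=\bar p_1\bar p_2$ satisfies $(5n^4)^{-1}\le|\mu|\le1$.

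Given $\sF_{(i-1)/n}$, the variables $\omega X_{i/n}^2$ and $n^2X_{i/n}^3$ are independent Gaussians. By \eqref{var}, their variances are at least $n^2$. Expanding $p_1$ and $p_2$ in Fourier series gives
\[
\big|\E[e^{\Phi_i}|\sF_{(i-1)/n}]-\mu\big|\le Ce^{-n^2/2}.
\]
The partial products of the $e^{\Phi_i}$ are bounded by $e$. Conditioning successively, we find $\E\,\Xi=\mu^{n-1}+O(n^{-10n})$. With \eqref{aj} and \eqref{first}, this gives
\[
|a_j|\ge n^{-n/2}(5n^4)^{-n}-Cn^{-10n}\ge n^{-5n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have checked (ii), and (i) follows from Proposition \ref{upper}. For (iii) we use the classical argument for lacunary series. Fix $(x_1,x_2,x_3)$, and let $\phi(x_4)$ be the bounded function \eqref{series}. If $\phi$ is differentiable at $y_0$, then $|\phi(y_0+y)-\phi(y_0)|\le C|y|$ for all $y$.

Take a Schwartz function $\varrho$ such that $\hat\varrho(\vartheta)=\int e^{\ii\vartheta y}\varrho(y)\d y$ is supported in $(\frac12,2)$ and $\hat\varrho(1)=1$. Since $\xi_{j+1}\ge2\xi_j$,
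\[
\tfrac12\,\xi_j^{-\gamma}|a_j|=\Big|\int\big(\phi(y_0+y/\xi_j)-\phi(y_0)\big)\varrho(y)\d y\Big|\le C\xi_j^{-1}.
\]
But Proposition \ref{lower} and $\beta(1-\gamma)\ge6$ give $\xi_j^{1-\gamma}|a_j|\ge n_j^{n_j}$ for large $j$. This is a contradiction.
\end{proof}

\section{Application to McKean--Vlasov FBSDEs}

The gradient estimate for mean-field equations with a Hamiltonian forward part is left open at the end of \cite[Section 3]{FRZ}. It follows from Example \ref{ham}.

Let $\xi\in L^2$ be independent of $W$. Consider the Hamiltonian system of Example \ref{ham}, started from $\xi$ at time $t$, together with \eqref{B}, where now the coefficients are
\[
\tilde b(r,X_r,\P_{X_r}),\qquad f(r,\Theta_r,\P_{\Theta_r}),\qquad g(X_T,\P_{X_T}).
\]
Here $\P_\eta$ denotes the law of $\eta$, and $\mathbb W_2$ below is the quadratic Wasserstein distance. We assume:
\begin{itemize}
\item $\tilde b(r,\cdot,\mu)$ is bounded in $C_b^1$ uniformly in $(r,\mu)$, and $\tilde b$ is $\mathbb W_2$-Lipschitz in $\mu$;
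\item $f$ is Lipschitz in $(x,y,z,\mu)$, and $f(\cdot,0,0,0,\delta_0)$ is bounded;
\item $g$ is measurable, and $|g(x,\mu)|\le C(1+|x|+\mathbb W_2(\mu,\delta_0))$.
\end{itemize}
The terminal value is square integrable. So, by the standard Lipschitz theory (see, e.g., \cite{Li}), there is a unique solution $\Theta^{t,\xi}$, and $\E\int_t^T|\Theta_r^{t,\xi}|^2\d r\le C(1+\|\xi\|_2^2)$. Freeze its laws in the coefficients, and let $\mathcal V(t,x,\P_\xi)$ be the value $Y_t^{t,x}$ of the resulting ordinary FBSDE.

\begin{thm}
For $t<T$, the function $\mathcal V(t,\cdot,\P_\xi)$ is $C^1$. Its gradient is given by \eqref{goal} for the frozen system, and
\[
(T-t)^{3/2}|\nn^{(1)}\mathcal V(t,x,\P_\xi)|+(T-t)^{1/2}|\nn^{(2)}\mathcal V(t,x,\P_\xi)|\le C(1+|x|)^q .
\]
The constant $C$ does not depend on $t$, and depends on $\xi$ only through an upper bound for $\|\xi\|_2$.
\end{thm}

\begin{proof}
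The frozen drift satisfies the assumptions of Example \ref{ham}, uniformly in $(t,\xi)$. The frozen terminal function is bounded by $C(1+|x|+\|\xi\|_2)$. The frozen driver $\tilde f$ is Lipschitz, and $\int_t^T|\tilde f(r,0,0,0)|^2\d r\le C(1+\|\xi\|_2^2)$. Thus (A) holds, and Theorem \ref{main} and \eqref{aniso} apply.
\end{proof}

\section{Appendix: proofs of auxiliary lemmas}

\subsection{Proof of Lemma \ref{markov}}

Suppose first that the driver is a Borel function $F(r,x)$ with $\E\int_t^T|F(r,X_r^{t,x})|^2\d r<\infty$ for all $(t,x)$. Then $u(t,x)=\E[g(X_T^{t,x})+\int_t^TF(r,X_r^{t,x})\d r]$ is Borel, and $Y_r^{t,x}=u(r,X_r^{t,x})$ by the flow property. Put $\delta_hW=W_{r+h}-W_r$. The backward equation and the It\^o isometry give
\begin{equation}\label{star}
\frac1h\E\big[Y_{r+h}(\delta_hW)^*\big|\sF_r\big]
=\frac1h\E\Big[\int_r^{r+h}Z_\rho\d\rho\,\Big|\,\sF_r\Big]
-\frac1h\E\Big[\int_r^{r+h}F(\rho,X_\rho)\d\rho\,(\delta_hW)^*\,\Big|\,\sF_r\Big].
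\end{equation}
The last term is bounded by $\sqrt m\,\E[\int_r^{r+h}|F(\rho,X_\rho)|^2\d\rho\,|\,\sF_r]^{1/2}$, which decreases to $0$. By the Lebesgue differentiation theorem and the Hardy--Littlewood maximal inequality, the right-hand side therefore converges to $Z_r$. The convergence holds in $L^2(\d r\otimes\d\P)$, and almost everywhere along $h=1/n$.

The left-hand side of \eqref{star} equals $\zeta_h(r,X_r^{t,x})$, where
\[
\zeta_h(r,y)=h^{-1}\E\big[u(r+h,X_{r+h}^{r,y})(\delta_hW)^*\big]
\]
does not depend on $(t,x)$. Let $\zeta=\lim_n\zeta_{1/n}$ where this limit exists, and $\zeta=0$ elsewhere.

For a general driver, apply this argument inductively to the Picard iterates started from $(0,0)$. They have the form $(u^n,\zeta^n)(r,X_r^{t,x})$ with Borel functions $u^n,\zeta^n$. They converge geometrically in $L^2$, so the first component converges a.s.\ for each $r$, and the second converges $\d r\otimes\d\P$-a.e. The pointwise limits of $u^n$ and $\zeta^n$, set equal to $0$ where they do not exist, have the required properties. \qed

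\subsection{Proof of Lemma \ref{lattice}}

Let $y_0$ be a point of the coset. Put $\Sigma^2=a^2+\eta^2$, $\rho=a^2/\Sigma^2\le1$, and $\tau^2=a^2\eta^2/\Sigma^2\ge\eta^2/2$. Completing the square shows that the density $p(z)$ of $S+S'$ is proportional to
\[
\sum_ye^{-y^2/2a^2}e^{-(z-y)^2/2\eta^2}=e^{-z^2/2\Sigma^2}\sum_ye^{-(y-\rho z)^2/2\tau^2}.
\]
By Poisson summation, the last sum is proportional to
\[
\vartheta(z)=1+2\sum_{n\ge1}e^{-n^2\xi^2\tau^2/2}\cos\big(n\xi(\rho z-y_0)\big).
\]
By assumption, $e^{-\xi^2\tau^2/2}\le1/(10\xi)$. Hence $|\vartheta-1|\le\frac12$ and $|\vartheta'|\le1$. So $p$ is at most three times the $N(0,\Sigma^2)$ density, and $|p'(z)/p(z)|\le|z|/\Sigma^2+2$. This gives $\int(p')^2/p\le6\Sigma^{-2}+8\le6a^{-2}+8$. \qed

\begin{thebibliography}{99}\small

\bibitem{ABM} D. Addona, E. Bandini and F. Masiero, A nonlinear Bismut--Elworthy formula for HJB equations with quadratic Hamiltonian in Banach spaces, \emph{NoDEA} 27 (2020); arXiv:1903.09052.

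\bibitem{AM} D. Addona and F. Masiero, A Bismut--Elworthy formula for BSDEs with degenerate noise, preprint.

\bibitem{Ba} C. J. K. Batty, Differentiability of perturbed semigroups and delay semigroups, \emph{Banach Center Publ.} 75 (2007), 39--53.

\bibitem{CD} D. Crisan and F. Delarue, Sharp derivative bounds for solutions of degenerate semi-linear partial differential equations, \emph{J. Funct. Anal.} 263 (2012), 3024--3101.

\bibitem{DHW} B. D. Doytchinov, W. J. Hrusa and S. J. Watson, On perturbations of differentiable semigroups, \emph{Semigroup Forum} 54 (1997), 100--111.

\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez, Backward stochastic differential equations in finance, \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{FRZ} X. Fan, M. R\"ockner and S.-Q. Zhang, A unified approach to gradient type formulas for BSDEs and some applications, arXiv:2103.06761.

\bibitem{FT} M. Fuhrman and G. Tessitore, The Bismut--Elworthy formula for backward SDEs and applications to nonlinear Kolmogorov equations and control in infinite dimensional spaces, \emph{Stoch. Stoch. Rep.} 74 (2002), 429--464.

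\bibitem{GW} A. Guillin and F.-Y. Wang, Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality, \emph{J. Differential Equations} 253 (2012), 20--40.

\bibitem{Li} J. Li, Mean-field forward and backward SDEs with jumps and associated nonlocal quasi-linear integral-PDEs, \emph{Stochastic Process. Appl.} 128 (2018), 3118--3180.

\bibitem{MZ} J. Ma and J. Zhang, Representation theorems for backward stochastic differential equations, \emph{Ann. Appl. Probab.} 12 (2002), 1390--1418.

\bibitem{M15} F. Masiero, A Bismut--Elworthy formula for quadratic BSDEs, arXiv:1404.2098.

\bibitem{M16} F. Masiero, HJB equations in infinite dimensions under weak regularizing properties, arXiv:1411.7236.

\bibitem{MR} D. Micciancio and O. Regev, Worst-case to average-case reductions based on Gaussian measures, \emph{SIAM J. Comput.} 37 (2007), 267--302.

\bibitem{PP} E. Pardoux and S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, \emph{Lect. Notes Control Inf. Sci.} 176, Springer, 1992, 200--217.

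\bibitem{RZ} J. Ren and H. Zhang, Bismut--Elworthy--Li formulae for forward-backward SDEs with jumps and applications, arXiv:2512.23288.

\bibitem{Re} M. Renardy, On the stability of differentiability of semigroups, \emph{Semigroup Forum} 51 (1995), 343--346.

\bibitem{Ta} L. Tartar, Interpolation non lin\'eaire et r\'egularit\'e, \emph{J. Funct. Anal.} 9 (1972), 469--489.

\bibitem{W} F.-Y. Wang, Derivative formula and gradient estimates for Gruschin type semigroups, \emph{J. Theoret. Probab.} 27 (2014), 80--95.

\bibitem{Z05} J. Zhang, Representation of solutions to BSDEs associated with a degenerate FSDE, \emph{Ann. Appl. Probab.} 15 (2005), 1798--1831.

\end{thebibliography}

\end{document}
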